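\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\tr}{\mathsf{t}}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\esc}{esc}

\title[Rotor walks and ends of the wired spanning forest]{Rotor walks and the ends of the wired spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a rotor walk on a transient graph whose initial rotors form the oriented wired uniform spanning forest. Chan showed that the mean number of visits to each vertex is at most the Green function. We prove that equality holds at all vertices, or equivalently that the law of the forest is stationary, if and only if every tree of the forest has one end. We also prove that, on every transient graph, the average number of visits by $n$ consecutive walks converges almost surely to the Green function, and that no rate of convergence holds in this generality. These results answer two questions of Chan. On vertex-transitive graphs with volume growth at least $r^d$, the total number of visits differs from $n$ times the Green function by more than $t$ with probability at most $2\exp(-ct^d)$, uniformly in $n$. The exponent $d$ is sharp on $\Zb^d$.
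\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{rotor walk} \cite{PDDK96} is a deterministic counterpart of the simple random walk. Every vertex of a graph $G=(V,E)$ carries a cyclic ordering of its neighbors and a \emph{rotor} pointing at one of them. In one step, the walker advances the rotor at its position to the next neighbor and then follows it.

Throughout, $G$ is simple, connected, locally finite and transient, and the walker starts at a fixed vertex $a$. Following Chan \cite{Cha19}, we draw the initial rotor configuration $\rho$ from the \emph{oriented wired uniform spanning forest} $\mu$ \cite{BLPS01}. This is the limit of the uniform spanning trees of large balls with wired boundary, oriented toward the boundary. Let $u(\rho,x)$ be the number of visits of the rotor walk to $x$, and let $\Gc(x)$ be the mean number of visits of the simple random walk from $a$. The main theorem of \cite{Cha19} is the inequality
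\begin{equation}\label{eq:chan}
\Eb[u(\rho,x)]\le \Gc(x)\qquad\text{for all }x\in V.
\end{equation}
The walk is therefore almost surely transient, and it leaves behind a final configuration $\sigma(\rho)$. The measure $\mu$ is \emph{rotor walk stationary} if $\sigma(\rho)$ again has law $\mu$. Our first result identifies the graphs on which \eqref{eq:chan} is an equality.

\begin{theorem}\label{thm:ends}
For every initial location $a$ and every choice of cyclic orderings, the following are equivalent:
\begin{enumerate}
\item $\Eb[u(\rho,x)]=\Gc(x)$ for all $x\in V$;
\item $\mu$ is rotor walk stationary;
\item $\mu$-almost surely, every tree of $\rho$ has exactly one end.
\end{enumerate}
\end{theorem}

In particular, (i) and (ii) are properties of the graph alone. The equivalence of (i) and (ii) is \cite[Theorem~1.2]{Cha19}, and the implication from (iii) to (ii) is \cite[Theorem~1.1]{Cha21}. The necessity of (iii) was left open in \cite{Cha21}, and this is what we prove.

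The proof has two parts. We first send one walker along each edge leaving a finite set. Under (i), this bounds the probability that an infinite branch of the forest ends at a given vertex of the set by an escape probability of the random walk. We then show that these bounds exclude infinite branches altogether. The second part does not involve rotor walks. It draws on the conductance martingale of \cite{Mor03,LMS08} and on Hutchcroft's interlacement construction of $\mu$ \cite{Hut18}.

Next, run $n$ walkers from $a$ one after another without resetting the rotors, and let $S_n(\rho,x)$ be their total number of visits to $x$. Schramm's bound (see \cite[Theorem~10]{HP10} and \cite[Section~5]{Cha19}) says that $\liminf_n S_n(\rho,x)/n\ge\Gc(x)$ for every $\rho$. Florescu, Ganguly, Levine and Peres \cite{FGLP14} asked whether some configuration always attains this bound, and one was constructed in \cite{Cha20}. That $\mu$-almost every configuration attains it was shown for vertex-transitive graphs in \cite{Cha19}, and under condition (iii) in \cite{Cha21}. The general case is Question~(2) in \cite[Section~9]{Cha19}.

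\begin{theorem}\label{thm:lln}
On every transient graph, for $\mu$-almost every $\rho$,
\[
\lim_{n\to\infty}\frac{S_n(\rho,x)}{n}=\Gc(x)\qquad\text{for all }x\in V.
\]
\end{theorem}

The number of escapes to infinity among the first $m$ excursions from $a$ is $\max\{n: S_n(\rho,a)\le m\}$. So the escape rate of the rotor walk is almost surely $1/\Gc(a)$, the escape probability of the random walk.

The argument under (iii) applies the pointwise ergodic theorem to $\sigma$, and by Theorem~\ref{thm:ends} it applies to no other graph. We use instead the maximal ergodic inequality in finite volume, where stationarity always holds. The resulting estimate survives the infinite volume limit.

No error term can be added to Theorem~\ref{thm:lln}. A similar phenomenon for a deterministic configuration on trees appears in \cite[Theorem~4]{AH11}.

\begin{proposition}\label{prop:slow}
For every positive sequence $\epsilon_n\to0$, there is a rotor walk on a transient graph such that, $\mu$-almost surely, $S_n(\rho,a)/n\le\Gc(a)-\epsilon_n$ for infinitely many $n$.
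\end{proposition}

On vertex-transitive graphs the situation is very different: the error in $S_n$ does not grow in distribution. Let $B_r$ be the ball of radius $r$ around $a$.

\begin{theorem}\label{thm:disc}
Let $G$ be vertex-transitive, and suppose that $\inf_{r\ge1}|B_r|/r^d>0$ for an integer $d\ge3$. There is $c=c(G,d)>0$ such that, for all cyclic orderings, all $x\in V$, $n\ge1$ and $t\ge0$,
\begin{equation}\label{eq:disc}
\mu\big[\,|S_n(\rho,x)-n\Gc(x)|>t\,\big]\le 2\exp(-ct^d).
\end{equation}
Consequently $S_n(\rho,x)=n\Gc(x)+O\big((\log n)^{1/d}\big)$ almost surely. On $\Zb^d$ the exponent in \eqref{eq:disc} is optimal: there is $C=C(d)$ such that $\mu[u(\rho,a)>t]\ge\exp(-Ct^d)$ for all integers $t\ge1$.
\end{theorem}

Every transient vertex-transitive graph satisfies the hypothesis with $d=3$, by the theorems of Gromov and Trofimov (see \cite[Section~8]{Cha19}). The almost sure error obtained for these graphs in \cite{Cha19} is $o(n)$. Holroyd and Propp \cite{HP10} proved bounded discrepancy for all configurations when the relevant harmonic function has summable gradient. This condition fails for the Green function of every transient graph, since a unit current crosses each sphere. Indeed, constant configurations on regular trees can have discrepancy of order $\log n$ \cite[Theorem~5]{AH11}. We combine the identity of Holroyd and Propp with a concentration inequality for oriented forests, which needs only square summability.

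Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:finite} collects facts about finite graphs. The two parts of the proof of Theorem~\ref{thm:ends} occupy Sections~\ref{sec:stat} and~\ref{sec:oneend}. Theorem~\ref{thm:lln} and Proposition~\ref{prop:slow} are proved in Section~\ref{sec:lln}, and Theorem~\ref{thm:disc} in Section~\ref{sec:disc}. Section~\ref{sec:open} lists questions that we have not settled.

\section{Preliminaries}\label{sec:prelim}

Let $\tau_x$ be the cyclic permutation of the neighbors of $x$. Given a \emph{sink} $Z\subseteq V$, a rotor configuration $\rho$ assigns a neighbor $\rho(x)$ to each $x\notin Z$. A walker at $x\notin Z$ replaces $\rho(x)$ by $\tau_x(\rho(x))$ and moves to that vertex. It stops on reaching $Z$. We put $Z_r:=V\setminus B_r$, and we call $Z$ \emph{cofinite} if $V\setminus Z$ is finite.

\begin{definition}[Odometer]
The number of departures from $x$ is $u_Z(\rho,x)$. If this is finite for all $x$, the final configuration is $\sigma_Z(\rho)$. We set $S_{Z,n}(\rho,x):=\sum_{i<n}u_Z(\sigma_Z^i(\rho),x)$, with the value $\infty$ if one of the $n$ walks is not transient.
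\end{definition}

Walks start at $a$ unless we say otherwise, and an empty sink is omitted from the notation. Let $P_v$ be the law of the simple random walk from $v$.

\begin{definition}[Green function and capacity]
The mean number of visits to $x$ under $P_v$ strictly before hitting $Z$ is $\Gc_Z(v,x)$. We write $\Gc_Z(x):=\Gc_Z(a,x)$ and $g_Z(v,x):=\Gc_Z(v,x)/\deg(x)$; the function $g_Z$ is symmetric. For finite $K$ and $y\in K$, put
\[
\esc_K(y):=\sum_{z\sim y}P_z[\text{the walk never visits }K],\qquad \capa(K):=\sum_{y\in K}\esc_K(y).
\]
The capacity of an infinite set is the supremum of the capacities of its finite subsets.
\end{definition}

\begin{definition}[Oriented forests]
$\SF(Z)$ is the set of rotor configurations with sink $Z$ that contain no directed cycle. The \emph{forward path} from $x$ is $x,\rho(x),\rho(\rho(x)),\dots$, stopped at $Z$. A \emph{backward path} from $x_0$ is a sequence $x_0,x_1,\dots$ with $\rho(x_{i+1})=x_i$. An infinite backward path is a \emph{backward ray}.
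\end{definition}

All trees of a forest in $\SF(\varnothing)$ have one end if and only if there is no backward ray.

For cofinite $Z$, let $\kappa(Z):=|\SF(Z)|$ and let $\mu_Z$ be the uniform measure on $\SF(Z)$. Regard $g_Z$ as a matrix indexed by $V\setminus Z$. It is the inverse of the Laplacian $\phi\mapsto\sum_{z\sim\,\cdot}(\phi(\cdot)-\phi(z))$ on functions that vanish on $Z$. For real numbers $c_{yz}$, the directed matrix-tree theorem gives
\begin{equation}\label{eq:mtt}
\Eb_Z\prod_{y\notin Z}\big(1+c_{y\rho(y)}\big)=\det(I+Qg_Z),\qquad (Q\phi)(y):=\sum_{z\sim y}c_{yz}\big(\phi(y)-\phi(z)\big),
\end{equation}
where $\Eb_Z$ is expectation under $\mu_Z$. Comparing coefficients, for distinct $y_1,\dots,y_k\notin Z$ and $z_i\sim y_i$ we get
\begin{equation}\label{eq:cyl}
\mu_Z[\rho(y_i)=z_i\text{ for all }i]=\det\big(g_Z(y_i,y_j)-g_Z(z_i,y_j)\big)_{i,j\le k}.
\end{equation}
Hence, for any $Z$, the measures $\mu_{Z\cup Z_R}$ converge weakly as $R\to\infty$ to a measure $\mu_Z$ satisfying \eqref{eq:cyl}. We have $\mu=\mu_\varnothing$, and we abbreviate $\{a\}$ to $a$ in subscripts. We use the following standard facts; see \cite{BLPS01} and \cite[Chapters~4 and~10]{LP16}.

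\begin{enumerate}[label=(F\arabic*)]
\item If $K_m$ increases to $K$, then $\mu_{K_m}\to\mu_K$ weakly on the rotors outside $K$. This follows from \eqref{eq:cyl}.
\item By Cramer's rule, $\kappa(Z\cup\{y\})/\kappa(Z)=g_Z(y,y)\ge1/\deg(y)$ for cofinite $Z\not\ni y$. So for finite $K$, the ratio $\kappa(K\cup Z_R)/\kappa(Z_R)$ has a finite limit, which is at least $\prod_{y\in K}1/\deg(y)$. Since a forest in $\SF(K\cup Z_R)$ has boundedly many extensions to $K$, the law under $\mu$ of the rotors outside $K$ is absolutely continuous with respect to $\mu_K$.
\item Let $K\ni a$ be finite and connected. A given spanning tree of $K$ oriented toward $a$ is contained in $\rho$ with positive $\mu_a$-probability. Conditionally on this, the rotors outside $K$ have law $\mu_K$.
\item (Wilson's method.) In the uniform oriented forest of a finite graph with a sink, the forward path from $v$ is a loop-erased random walk. In particular it ends where the random walk first hits the sink. Under $\mu$, given the forward path $\gamma$ from $a$, the rotors outside $\gamma$ have law $\mu_\gamma$.
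\end{enumerate}

\section{Rotor walks on finite graphs}\label{sec:finite}

In this section $Z$ is cofinite, so every walk reaches $Z$. In the first three lemmas the walkers start at an arbitrary vertex $v\notin Z$.

\begin{lemma}[{\cite[Lemma~3.11]{HLM08}}]\label{lem:perm}
The map $\sigma_Z$ preserves $\mu_Z$. \qed
\end{lemma}

The next identity is due to Holroyd and Propp \cite{HP10}; versions of it are used in \cite{FGLP14,Cha20}.

\begin{lemma}\label{lem:weight}
Fix $x\notin Z$, and put $f:=g_Z(\cdot,x)$ and $b_y:=2\sum_{z\sim y}|f(z)-f(y)|$. For each $y\notin Z$ there is a function $w_y$ on the neighbors of $y$, with $|w_y|\le b_y$, such that $\Phi(\rho):=\sum_{y\notin Z}w_y(\rho(y))$ satisfies
\[
S_{Z,n}(\rho,x)-n\Gc_Z(v,x)=\deg(x)\big(\Phi(\sigma_Z^n(\rho))-\Phi(\rho)\big)
\]
for every rotor configuration $\rho$ and every $n$.
\end{lemma}

\begin{proof}
Let $\bar f(y)$ be the average of $f$ over the neighbors of $y$. Define $w_y$ to be zero at one neighbor and to satisfy $w_y(\tau_y z)-w_y(z)=f(\tau_y z)-\bar f(y)$. These increments sum to zero, and their absolute values sum to at most $b_y$. A step from $y$ to $z$ changes $\Phi$ by
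\[
f(z)-\bar f(y)=f(z)-f(y)+\mathbf 1\{y=x\}/\deg(x).
\]
Sum over all steps of the $n$ walks, each of which starts at $v$ and ends where $f=0$.
\end{proof}

\begin{lemma}\label{lem:mean}
Under $\mu_Z$ we have $\Eb_Z[u_Z(\rho,x)]=\Gc_Z(v,x)$. Each directed edge $(x,z)$ with $x\notin Z$ is crossed $g_Z(v,x)$ times on average.
\end{lemma}

\begin{proof}
The first claim, proved in \cite[Section~3]{Cha19}, follows from Lemmas~\ref{lem:perm} and~\ref{lem:weight}. For the second, choose $\psi$ on the neighbors of $x$ with $\psi(\tau_xy)-\psi(y)=\mathbf 1\{\tau_xy=z\}-1/\deg(x)$. The number of crossings minus $u_Z(\rho,x)/\deg(x)$ is $\psi(\sigma_Z(\rho)(x))-\psi(\rho(x))$, which has mean zero.
\end{proof}

\begin{lemma}\label{lem:state}
Let $a,y\notin Z$, and let $\zeta$ be a rotor configuration. Suppose that deleting the rotor at $y$ leaves a forest in $\SF(Z\cup\{y\})$ in which the forward path from $a$ ends at $y$. Then, for some $\rho\in\SF(Z)$, the walk from $a$ with initial configuration $\rho$ is at some time located at $y$ with configuration $\zeta$.
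\end{lemma}

\begin{proof}
Merge $Z$ into one vertex $\omega$, whose only outgoing edge leads to $a$. Under $\zeta$ every vertex now leads to $y$. So the rotors contain exactly one cycle, and the walker lies on it. A step of the rotor walk permutes the states with this property \cite[Lemma~3.4]{HLM08}. The orbit of $(y,\zeta)$ is therefore periodic, and it contains states with the walker at $\omega$. Take the last such state before $(y,\zeta)$. Its only cycle passes through $\omega$, so its other rotors form the required forest.
\end{proof}

\section{A consequence of rotor walk stationarity}\label{sec:stat}

In this section we turn condition (i) of Theorem~\ref{thm:ends} into a statement about the forest alone.

\begin{proposition}\label{prop:wave}
Suppose that $\Eb[u(\rho,x)]=\Gc(x)$ for all $x$. Then, for every finite connected $K\ni a$ and every $y\in K$,
\[
\mu_K[\text{there is a backward ray from }y]\le\esc_K(y).
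\]
\end{proposition}

We first show that walkers with sink $K$ rarely come back from far away. Enlarging the sink to a finite set is a device from \cite{JR08,Cha21}, where it serves for the opposite implication.

\begin{lemma}\label{lem:noreturn}
Under the hypothesis of Proposition~\ref{prop:wave}, let $v\notin K$ be adjacent to $K$, and let $K\subseteq B_s$. Let $H_v(s,r)$ be the event that the rotor walk from $v$ with sink $K\cup Z_R$ is in $B_s$ at some time after it has visited $Z_r$. Then
\[
\lim_{r\to\infty}\limsup_{R\to\infty}\mu_{K\cup Z_R}[H_v(s,r)]=0.
\]
\end{lemma}

\begin{proof}
Let $s<r<R$. Choose a neighbor $y\in K$ of $v$ and a spanning tree of $K$ oriented toward $y$. Extend each $F\in\SF(K\cup Z_R)$ by this tree and by the rotor $\tau_y^{-1}(v)$ at $y$. By Lemma~\ref{lem:state}, the walk from $a$ with sink $Z_R$ and some initial forest $\rho\in\SF(Z_R)$ is at $y$ with this configuration at some time $t$. From time $t+1$ until it next hits $K\cup Z_R$, it follows the walk from $v$ with configuration $F$.

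Suppose that $F\in H_v(s,r)$. Let $t'$ be the first time at which this portion of the walk is in $B_s$ after visiting $Z_r$. Then $t$ is the last time before $t'$ at which the walk is in $K$, so the pair $(\rho,t')$ determines $F$. Moreover, $t'$ is the time of a visit to $B_s$ made after the first visit to $Z_r$. Therefore
\[
|H_v(s,r)|\le\sum_{\rho\in\SF(Z_R)}\ \sum_{x\in B_s}\big(u_{Z_R}(\rho,x)-u_{Z_r}(\rho,x)\big).
\]
Divide by $\kappa(K\cup Z_R)$, and use (F2) and Lemma~\ref{lem:mean}. Since $u_{Z_r}$ depends on finitely many rotors, we obtain
\[
\limsup_{R\to\infty}\mu_{K\cup Z_R}[H_v(s,r)]\le C_K\sum_{x\in B_s}\big(\Gc(x)-\Eb[u_{Z_r}(\rho,x)]\big).
\]
As $r\to\infty$, the function $u_{Z_r}$ increases to $u$, so the right side tends to zero by the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
List the edges leaving $K$ as $(y_1,v_1),\dots,(y_m,v_m)$, with $y_i\in K$. Fix $\epsilon>0$. By Lemma~\ref{lem:noreturn}, we can choose $r_0<r_1<\dots<r_m$, with $K\subseteq B_{r_0}$, so that for all large $R$
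\begin{equation}\label{eq:radii}
\sum_{i,j=1}^m\mu_{K\cup Z_R}[H_{v_j}(r_{i-1},r_i)]\le\epsilon.
\end{equation}
Put $Z:=K\cup Z_R$ and sample $\rho$ from $\mu_Z$. Run $m$ walkers in turn with sink $Z$, the $j$-th from $v_j$, and regard the $j$-th walker as having begun by crossing $(y_j,v_j)$. By Lemma~\ref{lem:perm}, each walker starts in a configuration with law $\mu_Z$.

No directed edge is crossed twice (compare \cite[Section~3]{AH12}). Indeed, at the first repetition, the tail $z\notin Z$ of the edge has been left $\deg(z)+1$ times. It has then been entered $\deg(z)+1$ times, which requires an earlier repetition.

Fix a neighbor $z\notin K$ of $y$. By Lemma~\ref{lem:mean} and the symmetry of $g_Z$, the edge $(z,y)$ is crossed with probability
\begin{equation}\label{eq:cross}
\sum_{j=1}^m g_Z(v_j,z)=P_z[\text{the walk hits }K\text{ before }Z_R].
\end{equation}

Let $A$ be the event that $\rho$ has a backward path $x_0=y,\ x_1=z,\ x_2,\dots,x_\ell$ with $x_\ell\in Z_{r_m}$. Suppose that $A$ occurs and that $(z,y)$ is crossed. For any $x\notin Z$, the edge $(x,\rho(x))$ is used only at the $\deg(x)$-th departure from $x$. By then every edge into $x$ has been crossed. It follows that the edges
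\[
(x_\ell,x_{\ell-1}),\ \dots,\ (x_2,x_1),\ (x_1,x_0)
\]
are all crossed, in this order. For $0\le i\le m$, consider the first edge in this list that leads from $Z_{r_i}$ into $B_{r_i}$. These $m+1$ edges are crossed in decreasing order of $i$, by $m$ walkers who move one after another. So for some $i\geq1$, one walker crosses both the edge with index $i$ and the edge with index $i-1$. This walker visits $B_{r_{i-1}}$ after $Z_{r_i}$, which has probability at most $\epsilon$ by \eqref{eq:radii}. Together with \eqref{eq:cross}, this gives
\[
\mu_Z[A]\le P_z[\text{the walk hits }Z_R\text{ before }K]+\epsilon.
\]
The event $A$ depends on finitely many rotors, and it contains the event that some backward ray begins with $y,z$. Let $R\to\infty$, then let $\epsilon\to0$, and sum over $z$.
\end{proof}

\section{A sufficient condition for one-endedness}\label{sec:oneend}

In this section we complete the proof of Theorem~\ref{thm:ends}. We identify a path with its vertex set, and we write $\eta[j,m]$ for $(\eta_j,\dots,\eta_m)$.

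\begin{theorem}\label{thm:criterion}
Suppose that every self-avoiding path $\eta=(\eta_0,\dots,\eta_n)$ with $\eta_0=a$ satisfies
\[
\mu_\eta[\text{there is a backward ray from }\eta_n]\le\esc_\eta(\eta_n).
\]
Then $\mu$-almost surely there is no backward ray.
\end{theorem}

The hypothesis will show that backward rays are few, and that they are no more likely than loop-erased random walks. Having few rays forces the loop-erased walk to have infinite capacity. The rays then have infinite capacity too, and the interlacement construction rules this out.

Let $\gamma$ be the forward path from $a$ under $\mu$. Under $\mu_a$, let $A_\eta$ be the event that $\eta$ is a backward path. Let $N_j$ be the number of backward paths from $a$ of length $j$ that extend to backward rays.

\begin{lemma}\label{lem:lerw}
For $\eta$ as above, $\mu[\gamma[0,n]=\eta]=g(a,a)\,\mu_a[A_\eta]\,\esc_\eta(\eta_n)$.
\end{lemma}

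\begin{proof}
Consider a forest in $\SF(Z_R)$ whose forward path from $a$ begins with $\eta$. It is specified by a forest in $\SF(\eta\cup Z_R)$ and a neighbor $z$ of $\eta_n$ whose forward path ends in $Z_R$. By (F4), such forests have total probability
\[
\frac{\kappa(\eta\cup Z_R)}{\kappa(Z_R)}\sum_{z\sim\eta_n}P_z[\text{the walk hits }Z_R\text{ before }\eta].
\]
By (F2), the ratio equals $g_{Z_R}(a,a)\,\mu_{a\cup Z_R}[A_\eta]$. Let $R\to\infty$.
\end{proof}

The next lemma is the main estimate. The quantity $M$ in its proof is a version of the martingale of \cite{Mor03,LMS08}, and we bound it by size-biasing along a spine, in the manner of \cite{LPP95}.

\begin{lemma}\label{lem:spine}
On any transient graph and for every $j\ge0$,
\[
g(a,a)\,\Eb_a[N_j]\ge\Eb\left[\frac1{\capa(\gamma[j,\infty))}\right].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: currents.} Let $D$ and $S$ be disjoint subsets of $B_{R-1}$, and let $S'\subseteq S$. Write $P^D$ for the law of the simple random walk on $G\setminus D$, and define
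\[
J^D_R(S',S):=\sum_{v\in B_R\setminus D}\ \sum_{v'\in Z_R,\ v'\sim v}P^D_v[\text{the first visit to }S\cup Z_R\text{ is in }S'].
\]
This quantity cannot decrease when the same vertices are added to both $S'$ and $S$. By (F4), it is the mean number of edges between $Z_R$ and the trees rooted in $S'$, in the uniform oriented forest of $G\setminus D$ with sink $S\cup Z_R$ (when such forests exist). Reversing the walk gives
\[
J^D_R(S',S)=\sum_{y\in S'}\ \sum_{z\sim y,\ z\notin D}P^D_z[\text{the walk hits }Z_R\text{ before }S].
\]
So $J^D_R(S',S)$ is nonincreasing in $R$, and
\begin{equation}\label{eq:Jcap}
\lim_{R\to\infty}J_R^\varnothing(S',S)=\sum_{y\in S'}\esc_S(y)\le\capa(S').
\end{equation}

\emph{Step 2: change of measure.} Fix $n>j$. For a forest $\zeta$ whose sink contains $a$, let $T(\zeta)$ be the tree of vertices whose forward path reaches $a$ in at most $n$ steps. For a possible value $\tr$ of this tree, let $D$ be its set of vertices of depth less than $n$, and let $L$ be its set of vertices of depth $n$. For $y\in\tr$ of depth $j$, let $L_y$ be the set of descendants of $y$ in $L$, and put
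\[
M(\tr,y):=\lim_{R\to\infty}J^D_R(L_y,L).
\]
The event $\{T=\tr\}$ prescribes the rotors in $\tr$ and forbids all other rotors from pointing into $D$. Conditionally on it, under $\mu_{a\cup Z_R}$, the other rotors therefore form the uniform forest of $G\setminus D$ with sink $L\cup Z_R$.

For a forest $\rho$ with sink $Z_R$ or $\varnothing$, let $\hat\rho$ be obtained by reversing the forward path $\gamma$ from $a$. When the sink is $Z_R$, the last edge of $\gamma$ is removed and marked. This is a bijection from $\SF(Z_R)$ to the forests in $\SF(a\cup Z_R)$ with one marked edge between $Z_R$ and the tree of $a$. Hence, for $R>n$,
\[
\mu_{Z_R}[T(\hat\rho)=\tr,\ \gamma_j=y]=g_{Z_R}(a,a)\,\mu_{a\cup Z_R}[T=\tr]\,J^D_R(L_y,L).
\]
The tree $T(\hat\rho)$ is the ball of radius $n$ around $a$ in the unoriented forest. So both events depend only on the rotors in $B_n$, and in the limit
\[
\mu[T(\hat\rho)=\tr,\ \gamma_j=y]=g(a,a)\,\mu_a[T=\tr]\,M(\tr,y).
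\]
Thus $M:=M(T(\hat\rho),\gamma_j)$ is positive $\mu$-almost surely. Since $M(\tr,y)=0$ when $L_y$ is empty,
\begin{equation}\label{eq:inverse}
\Eb[1/M]\le g(a,a)\,\Eb_a\big[\#\{y\text{ of depth }j: y\text{ has a descendant of depth }n\}\big].
\end{equation}

\emph{Step 3: the mean of $M$ given $\gamma$.} Let $\eta$ be a self-avoiding path from $a$ of length $m>n$, let $y=\eta_j$, and let $R>m$. Under $\mu_{a\cup Z_R}$, let $Y$ be the number of edges between $Z_R$ and the descendants of $y$. Given $A_\eta$ and $T=\tr$, the remaining rotors form the uniform forest of $G\setminus D$ with sink $L\cup\eta[n,m]\cup Z_R$. By Step~1,
\[
\Eb_{a\cup Z_R}[Y\mid A_\eta,\,T=\tr]=J^D_R\big(L_y\cup\eta[n,m],\,L\cup\eta[n,m]\big)\ge M(\tr,y).
\]
Given only $A_\eta$, the mean of $Y$ is $J_R^\varnothing(\eta[j,m],\eta)$. Average over $\tr$, let $R\to\infty$ and use \eqref{eq:Jcap} to get
\[
\Eb_a[M(T,\eta_j)\mid A_\eta]\le\capa(\eta[j,m]).
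\]
Now take $\eta=\gamma[0,m]$ and let $m\to\infty$. By (F1), (F3) and (F4), the law of the rotors in $B_n$ under $\mu_a[\,\cdot\mid A_\eta]$ converges to the conditional law of those of $\hat\rho$ given $\gamma$. Hence $\Eb[M\mid\gamma]\le\capa(\gamma[j,\infty))$.

By Jensen's inequality, $\Eb[1/M]\ge\Eb[1/\capa(\gamma[j,\infty))]$. As $n\to\infty$, the count in \eqref{eq:inverse} decreases to $N_j$ by K\H{o}nig's lemma, and the result follows.
\end{proof}

\begin{lemma}\label{lem:tail}
If $A\subseteq V$ has finite capacity, then $\capa(A\setminus B_r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\Ec(f):=\sum_{\{y,z\}\in E}(f(y)-f(z))^2$, and let $\mathbf D_0$ be the completion of the finitely supported functions in the norm $\Ec^{1/2}$. By transience, point evaluations are continuous on this Hilbert space. For finite $K$, the Dirichlet principle says that $\capa(K)$ is the least energy of a function in $\mathbf D_0$ that equals $1$ on $K$. The minimizers for the sets $A\cap B_r$ are bounded in norm, and any weak limit point $f$ equals $1$ on $A$. Choose a finitely supported $\phi$ with $\Ec(f-\phi)<\epsilon$. For large $r$ we have $f-\phi=1$ on $A\setminus B_r$, so $\capa(A\setminus B_r)\le\epsilon$.
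\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By the hypothesis, (F3) and Lemma~\ref{lem:lerw}, every self-avoiding path $\eta$ from $a$ of length $j$ satisfies
\begin{equation}\label{eq:dom}
g(a,a)\,\mu_a[\text{some backward ray begins with }\eta]\le\mu[\gamma[0,j]=\eta].
\end{equation}
Summing over $\eta$ gives $g(a,a)\Eb_a[N_j]\le1$ for all $j$. This has two consequences. First, the set $\Rc$ of backward rays from $a$ is $\mu_a$-almost surely finite, because $N_j$ increases to $|\Rc|$. Second, $\Eb[1/\capa(\gamma[j,\infty))]\le1$ for all $j$ by Lemma~\ref{lem:spine}. By Lemma~\ref{lem:tail} and monotone convergence, $\capa(\gamma)=\infty$ almost surely.

Next, sum \eqref{eq:dom} over the extensions of length $j$ of a fixed path and let $j\to\infty$. This yields
\[
g(a,a)\,\Eb_a|\Rc\cap U|\le\mu[\gamma\in U]
\]
for every cylinder set $U$ of infinite paths. The inequality extends to open sets, which are countable disjoint unions of cylinders, and then to Borel sets by outer regularity. Taking for $U$ the paths of finite capacity, we see that almost surely all members of $\Rc$ have infinite capacity.

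We transfer this to $\mu$. Let $x\in V$ and let $K=B_r$ contain $x$. By (F3), $\mu_K$-almost surely there are finitely many backward rays from vertices of $K$, all of infinite capacity. By (F2), the same holds for the rotors outside $K$ under $\mu$. A backward ray from $x$ is determined by the part that starts at its last visit to $K$. Hence, $\mu$-almost surely, there are countably many backward rays and each has infinite capacity.

We finish with an argument of Hutchcroft \cite{Hut18}. The interlacement process on $G$ is a Poisson process of doubly infinite trajectories with real labels. The trajectories with labels in $(0,t]$ all miss a given set $A$ with probability $\exp(-t\capa(A))$. For $v\in V$, take the trajectory of smallest label greater than $t$ that visits $v$, and let $\xi_t(v)$ be the vertex from which it first enters $v$. Then $\xi_t$ has law $\mu$ \cite[Theorem~1.1]{Hut18}.

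For $t>0$, the forest $\xi_t$ is independent of the trajectories with labels in $(0,t]$. So almost surely, for every rational $t>0$, these trajectories hit every backward ray of $\xi_t$. Suppose that $\xi_0$ had a backward ray $x_0,x_1,\dots$. The smallest positive label of a trajectory visiting $x_i$ is nondecreasing in $i$. Choose a rational $t>0$ below its value at $x_0$. Then the ray is missed by all trajectories with labels in $(0,t]$, and so it is also a backward ray of $\xi_t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Proposition~\ref{prop:wave} and Theorem~\ref{thm:criterion} show that (i) implies (iii). Condition (iii) implies (ii) by \cite[Theorem~1.1]{Cha21}, and (ii) implies (i) by \cite[Theorem~1.2]{Cha19}.
\end{proof}

\section{Almost sure convergence on all transient graphs}\label{sec:lln}

Theorem~\ref{thm:lln} is the case $K=\varnothing$ of the following statement. A nonempty sink is needed for Proposition~\ref{prop:slow}.

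\begin{theorem}\label{thm:llnK}
Let $K\subseteq V\setminus\{a\}$ be finite. For $\mu_K$-almost every $\rho$, we have $S_{K,n}(\rho,x)/n\to\Gc_K(x)$ for all $x\in V$.
\end{theorem}

Write $S_n^r:=S_{K\cup Z_r,n}$. We need the following form of the abelian property; compare \cite[Lemmas~18 and~19]{HP10}.

\begin{lemma}\label{lem:least}
The function $S_n^r(\rho,\cdot)$ is nondecreasing in $r$. If its limit is finite at every vertex, then the limit is $S_{K,n}(\rho,\cdot)$.
\end{lemma}

\begin{proof}
For $s:V\to\Zb_{\ge0}$, let $I_s(y)$ be the number of steps into $y$ when every $z$ makes its first $s(z)$ departures. Suppose that
\begin{equation}\label{eq:least}
n\mathbf 1\{y=a\}+I_s(y)\le s(y)\qquad\text{for all }y\notin Z.
\end{equation}
Then $S_{Z,n}\le s$. Otherwise, consider the first departure, say from $y$, that exceeds the allowance $s$. It is preceded by $s(y)+1$ arrivals or starts at $y$, which contradicts \eqref{eq:least}.

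For $r\le r'$, the function $S_n^{r'}$ satisfies \eqref{eq:least} with $Z=K\cup Z_r$, which gives monotonicity. A finite limit satisfies \eqref{eq:least} with $Z=K$, so it is at least $S_{K,n}$. Then $S_{K,n}$ is finite and satisfies \eqref{eq:least} with $Z=K\cup Z_r$, so it is at least $S_n^r$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llnK}]
Fix $x$ and omit it from the notation. Put $\Gc^r:=\Gc_{K\cup Z_r}(x)$, which increases to $\Gc_K:=\Gc_K(x)$. The whole sequence $(S_n^r)_{n\ge1}$ depends only on the rotors in $B_r$. By Lemmas~\ref{lem:perm}, \ref{lem:mean} and~\ref{lem:least},
\[
\Eb_K[S_n^r]=\lim_{R\to\infty}\Eb_{K\cup Z_R}[S_n^r]\le\lim_{R\to\infty}\Eb_{K\cup Z_R}[S_n^R]=n\Gc_K.
\]
Hence $S_n^r$ increases to $S_{K,n}$ almost surely. By Lemma~\ref{lem:weight} there are constants $C_r$ such that, for all $\rho$, all $n$ and all $R\ge r$,
\begin{equation}\label{eq:lower}
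S_n^R\ge S_n^r\ge n\Gc^r-C_r.
\end{equation}
In particular $\liminf_nS_{K,n}/n\ge\Gc_K$.

For the upper bound, fix $R\ge r$ and work under $\mu_{K\cup Z_R}$, which is preserved by $\theta:=\sigma_{K\cup Z_R}$. Put $F_n:=S_n^R-n\Gc^r$ and $\phi:=\inf_{n\ge0}F_n$. By \eqref{eq:lower}, we have $-C_r\le\phi\le0$. Since $F_{n+1}=F_1+F_n\circ\theta$, the function
\[
\psi:=F_1+\phi\circ\theta-\phi
\]
is nonnegative. Its mean is $\Gc^R-\Gc^r$, and
\[
\sum_{i<n}\psi\circ\theta^i=F_n+\phi\circ\theta^n-\phi\ge F_n-C_r.
\]
By the maximal ergodic inequality, the supremum of the averages $\frac1n\sum_{i<n}\psi\circ\theta^i$ exceeds $\epsilon$ with probability at most $(\Gc^R-\Gc^r)/\epsilon$. Therefore, for $r'\le R$,
\[
\mu_{K\cup Z_R}\big[S_n^{r'}>n(\Gc^r+\epsilon)+C_r\text{ for some }n\big]\le\frac{\Gc_K-\Gc^r}{\epsilon}.
\]
This event depends only on the rotors in $B_{r'}$. Letting $R\to\infty$ and then $r'\to\infty$, we obtain
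\[
\mu_K\big[S_{K,n}>n(\Gc^r+\epsilon)+C_r\text{ for some }n\big]\le\frac{\Gc_K-\Gc^r}{\epsilon}.
\]
So $\limsup_nS_{K,n}/n>\Gc_K+\epsilon$ with probability at most $(\Gc_K-\Gc^r)/\epsilon$, and this tends to zero as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Let $H$ be $\Zb^3$ with a new leaf $v_j$ attached at $x_j:=(j,0,0)$ for each $j\ge1$. Take $a=0$, and fix cyclic orderings on $H$. Superscripts will indicate the graph. Define $\delta_j>0$ by $\Gc^H_{\{v_j\}}(a)=\Gc^H(a)-2\delta_j$. By Theorem~\ref{thm:llnK} and (F2), we can choose $k_j\ge j$ with $\epsilon_{k_j}\le\delta_j$ and
\begin{equation}\label{eq:kj}
\mu^H\big[S^H_{\{v_j\},k_j}(\rho,a)>k_j(\Gc^H(a)-\delta_j)\big]\le2^{-j}.
\end{equation}
Obtain $G$ by attaching $k_j$ infinite paths at each $v_j$, with any cyclic ordering at $v_j$. The random walk returns from every excursion into these paths, so $\Gc^G(a)=\Gc^H(a)$. By Wilson's method, under $\mu^G$ the rotors on $H$ have law $\mu^H$, and the rotors on the new paths point toward $H$.

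The rotor at $v_j$ initially points to $x_j$. The first $k_j$ walkers to reach $v_j$ are thus sent into distinct paths, which they follow to infinity. So none of the first $k_j$ walkers steps from $v_j$ to $x_j$. For every $i$, the number of steps from $v_i$ to $x_i$ never exceeds the number from $x_i$ to $v_i$. Considering the first departure in excess, as in Lemma~\ref{lem:least}, we conclude that $S^G_{k_j}\le S^H_{\{v_j\},k_j}$ on $\Zb^3$. Now apply \eqref{eq:kj} and the Borel--Cantelli lemma.
\end{proof}

\section{Discrepancy on vertex-transitive graphs}\label{sec:disc}

In this section we prove Theorem~\ref{thm:disc}. Under its hypothesis, the transition probabilities of the simple random walk satisfy
\begin{equation}\label{eq:heat}
p_k(x,y)\le C(k+1)^{-d/2}
\end{equation}
by \cite[Corollary~6.32]{LP16}, and all trees of the wired forest have one end by \cite[Section~7]{LMS08}. The proof of \eqref{eq:disc} uses only these two facts and boundedness of the degrees. Constants $C$ depend only on $G$ and $d$.

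We begin with a concentration inequality that holds on every graph. The inequality of Pemantle and Peres \cite{PP14} concerns unoriented trees, whereas $\Phi$ depends on the orientation. We use Carleman's bound for determinants, which was applied to determinantal processes in a similar way in \cite{BD14}.

\begin{lemma}\label{lem:conc}
Let $Z$ be cofinite, and let $\Phi(\rho)=\sum_{y\notin Z}w_y(\rho(y))$, where the $w_y$ are any functions with $|w_y|\le b_y$. Then
\[
\log\Eb_Z\exp(\Phi-\Eb_Z\Phi)\le5\sum_{y\notin Z}\Gc_Z(y,y)\min(b_y,b_y^2).
\]
\end{lemma}

\begin{proof}
A vertex with $b_y>1$ contributes at most $2b_y$ to $\Phi-\Eb_Z\Phi$, and $\Gc_Z(y,y)\ge1$. We may therefore assume that all $b_y\le1$. Put $c_{yz}:=e^{w_y(z)}-1$, so that $c_{yz}\le w_y(z)+b_y^2$ and $|c_{yz}|\le2b_y$. By \eqref{eq:mtt}, $\Eb_Ze^\Phi=\det(I+A)$ with $A:=g_Z^{1/2}Qg_Z^{1/2}$.

Each eigenvalue $\alpha$ of $A$ satisfies $|1+\alpha|\le\exp(\operatorname{Re}\alpha+|\alpha|^2/2)$. By Schur's inequality, $\sum|\alpha|^2$ is at most the squared Hilbert--Schmidt norm of $A$. Hence
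\[
\log\Eb_Ze^\Phi\le\operatorname{tr}A+\tfrac12\|A\|_{\mathrm{HS}}^2.
\]
By \eqref{eq:cyl},
\[
\operatorname{tr}A=\sum_{y\notin Z}\sum_{z\sim y}c_{yz}\,\mu_Z[\rho(y)=z]\le\Eb_Z\Phi+\sum_{y\notin Z}b_y^2.
\]
Next write $Q=\Pi\nabla$, where $(\nabla\phi)(y,z):=\phi(y)-\phi(z)$ on directed edges with $y\notin Z$, and $(\Pi h)(y):=\sum_{z\sim y}c_{yz}h(y,z)$. We have $\|\nabla\phi\|^2\le2\langle\phi,g_Z^{-1}\phi\rangle$, so the operator norm of $\nabla g_Z^{1/2}$ is at most $\sqrt2$. Therefore
\[
\tfrac12\|A\|_{\mathrm{HS}}^2\le\|g_Z^{1/2}\Pi\|_{\mathrm{HS}}^2=\sum_{y\notin Z}\sum_{z\sim y}c_{yz}^2\,g_Z(y,y)\le4\sum_{y\notin Z}\Gc_Z(y,y)\,b_y^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weak}
Let $G$ be as in Theorem~\ref{thm:disc}, and put $p:=d/(d-1)$. For every cofinite $Z$, every $x\notin Z$ and every $\lambda>0$, the numbers $b_y$ of Lemma~\ref{lem:weight} satisfy
\[
\sum_{y\notin Z}\min(\lambda b_y,\lambda^2b_y^2)\le C\lambda^p.
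\]
\end{lemma}

\begin{proof}
Let $f=g_Z(\cdot,x)$, let $s>0$, and let $U:=\{y:f(y)>s\}$. By \eqref{eq:heat},
\[
s|U|\le\sum_{y\in U}\Gc(x,y)\le\sum_{k\ge0}\min\big(1,C|U|(k+1)^{-d/2}\big)\le C|U|^{2/d},
\]
so $|U|\le Cs^{-d/(d-2)}$. The function $f_s:=\min(f,s)$ satisfies
\[
\Ec(f_s)\le\sum_{\{y,z\}\in E}(f_s(y)-f_s(z))(f(y)-f(z))=f_s(x)\le s.
\]
Thus the sum of $b_y^2$ over the vertices neither in $U$ nor adjacent to it is at most $Cs$. For $\beta>0$ it follows that
\[
\#\{y:b_y>\beta\}\le Cs^{-d/(d-2)}+Cs\beta^{-2}.
\]
With $s=\beta^{(d-2)/(d-1)}$, the right side is $C\beta^{-p}$. The sum in the lemma is therefore at most
\[
C\lambda^p\Big(\int_0^1 2\beta^{1-p}\,d\beta+\int_1^\infty\beta^{-p}\,d\beta\Big),
\]
and both integrals converge because $1<p<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Take $Z=Z_R$ with $x\in B_R$, and let $\Phi$ be as in Lemma~\ref{lem:weight}. By \eqref{eq:heat}, the values $\Gc_Z(y,y)$ are uniformly bounded. Lemmas~\ref{lem:conc} and~\ref{lem:weak} give $\Eb_Z\exp(\lambda(\Phi-\Eb_Z\Phi))\le\exp(C|\lambda|^p)$ for all real $\lambda$. The same bound holds for $\Phi\circ\sigma_Z^n$, by Lemma~\ref{lem:perm}. By Lemma~\ref{lem:weight} and the Cauchy--Schwarz inequality,
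\[
\Eb_Z\exp\Big(\lambda\big(S_{Z,n}(\rho,x)-n\Gc_Z(x)\big)\Big)\le\exp(C|\lambda|^p).
\]
The exponent conjugate to $p$ is $d$. So Chernoff's bound gives \eqref{eq:disc} with sink $Z_R$, with a constant independent of $R$.

It remains to show that $S_{Z_R,n}(\rho,x)$ under $\mu_{Z_R}$ converges in law to $S_n(\rho,x)$ under $\mu$. For $r\le R$, Lemma~\ref{lem:least} shows that $S_{Z_R,n}-S_{Z_r,n}$ is a nonnegative integer, so
\[
\limsup_{R\to\infty}\mu_{Z_R}\big[S_{Z_R,n}(\rho,x)\ne S_{Z_r,n}(\rho,x)\big]\le n\Gc(x)-\Eb[S_{Z_r,n}(\rho,x)].
\]
Since the trees have one end, Theorem~\ref{thm:ends} gives $\Eb[S_n(\rho,x)]=n\Gc(x)$. The right side therefore tends to zero as $r\to\infty$. As $S_{Z_r,n}$ depends on finitely many rotors, convergence in law follows. This proves \eqref{eq:disc}, and the almost sure bound follows from the Borel--Cantelli lemma.

Finally, let $G=\Zb^d$, $a=0$ and $W:=[-t,t]^d$. For any cyclic orderings, Angel and Holroyd \cite[Section~3]{AH12} construct a configuration in which the walk from $0$ returns to $0$ at least $t$ times before leaving $W$. (Each vertex on the outer boundary of a cube $[-j,j]^d$ is set to send the walker into that cube first.) We turn it into a forest with sink $V\setminus W$ as follows.

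If there is a directed cycle in $W$, turn each of its rotors back by one step. This either leaves the trajectory unchanged or inserts one circuit of the cycle, so no visit is lost. The procedure terminates. Indeed, a rotor turned back infinitely often points to each neighbor infinitely often, so all its neighbors are also turned back infinitely often, and this is impossible next to the sink. We obtain $\zeta\in\SF(V\setminus W)$ with $u_{V\setminus W}(\zeta,0)>t$.

Let $K:=[-t-1,t+1]^d$. Choose adjacent vertices $y\in K$ and $z\notin K$ such that
\[
q:=P_z[\text{the walk never visits }K]\ge\frac{\capa(K)}{2d|K|}.
\]
Extend $\zeta$ by a spanning tree of the connected shell $K\setminus W$ oriented toward $y$, and set $\zeta(y):=z$. Counting as in Lemma~\ref{lem:lerw} and using (F2), we find
\[
\mu[\rho=\zeta\text{ on }K]=q\lim_{R\to\infty}\frac{\kappa(K\cup Z_R)}{\kappa(Z_R)}\ge q\,(2d)^{-|K|}\ge\exp(-Ct^d).
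\]
On this event $u(\rho,0)>t$.
\end{proof}

\section{Some open questions}\label{sec:open}

\begin{enumerate}[label=(\arabic*)]
\item If some tree has more than one end with positive probability, then \eqref{eq:chan} is strict at some vertex by Theorem~\ref{thm:ends}. Is it strict at every vertex?
\item The tail exponent in Theorem~\ref{thm:disc} is sharp on $\Zb^d$, but we have not shown that the almost sure bound is. Is $\sup_n|S_n(\rho,a)-n\Gc(a)|$ almost surely finite on $\Zb^d$?
\item The forest in Proposition~\ref{prop:slow} has backward rays. If there are none, is the variance of $S_n(\rho,x)$ always $O(n)$, as it is for $n$ independent random walks?
\end{enumerate}

\end{document}
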